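\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\D{\mathcal D}
\def\E{\mathcal E}
\def\p{\partial}
\def\e{\epsilon}
\def\bar{\overline}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Determination of an arbitrary Riemannian metric from one measurement of finite duration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} {\it
Let $g$ be a smooth Riemannian metric on $\R^n$ that is unknown in a bounded smooth set $M$. Helin, Lassas and Oksanen showed that one wave, generated by a weighted sum of point sources on $\{0\}\times\p M$, determines the scattering relation of $(M,g)$. We replace the weights by differential operators of infinite order in time. This gives an explicit hyperfunction source, still supported on $\{0\}\times \p M$, whose wave on $\p M$ up to time $T$ determines the response to every boundary point source up to time $T$. Hence one measurement determines $(M,g)$ up to isometry, with no geometric assumptions, when $T$ exceeds twice the largest distance from a point of $M$ to $\p M$. This bound is optimal. We also show that a simple metric, in any dimension, is determined by the original source with weights $\lambda^{-\lambda^j}$ for all but countably many $\lambda>1$.}

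\section{Introduction}

Let $M\subset\R^n$, $n\ge2$, be a bounded open set with smooth boundary, and let $T_0<0<T$. We study the recovery of a Riemannian metric $g$ in $M$ from one solution of
\begin{align}\label{wave}
&(\p_t^2-\Delta_g)u=f\quad\text{in }(T_0,T)\times\R^n,\\
&u|_{t=T_0}=\p_tu|_{t=T_0}=0.\nonumber
\end{align}
All metrics below are smooth on $\R^n$ and are bounded above and below by positive multiples of the Euclidean metric. The metric is known in $\R^n\setminus M$, and the observation is
\[
L_gf=u|_{(T_0,T)\times\p M}.
\]
We write $f_y=\delta(t)\delta_y(x)$ for the point source at $y\in\p M$, and fix a dense sequence $(x_j)_{j=1}^\infty$ of distinct points of $\p M$. The diameter of $(\bar M,g)$ is denoted by $\diam(M,g)$, and
\[
\rad(M,g)=\max_{x\in\bar M}d_g(x,\p M).
\]

Helin, Lassas and Oksanen \cite{HLO} introduced the pseudorandom noise $\sum_ja_jf_{x_j}$ with $a_j=\lambda^{-\lambda^j}$, $\lambda>1$. From the singularities of the corresponding measurement they recovered the scattering relation, that is, the length, exit point and exit direction of each geodesic that crosses $M$ in time less than $T$. The metric then follows in the cases where a boundary or lens rigidity theorem is available. They also pointed out that no method was known for extracting an individual term $L_gf_{x_j}$ from such a sum.

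In Definition \ref{def:source} we construct a source
\[
h_0=\sum_{m=0}^\infty\delta^{(m)}(t)\,\mu_m(x)
\]
for which this extraction is possible. Here the $\mu_m$ are finite measures concentrated on the points $x_j$, and they depend neither on the metric nor on $T$. The source is supported on $\{0\}\times\p M$. It has infinite order in $t$, so both $h_0$ and $L_gh_0$ are hyperfunctions of time; see Section \ref{sec:map}. The main result is as follows.

\begin{theorem}\label{main}
Let $g$ and $g'$ be metrics that coincide in $\R^n\setminus M$. For every $T>0$ the following are equivalent.
\begin{itemize}
\item[(a)] $L_gh_0=L_{g'}h_0$ on $(T_0,T)\times\p M$.
\item[(b)] $L_gf_y=L_{g'}f_y$ on $(T_0,T)\times\p M$ for all $y\in\p M$.
\end{itemize}
If $T>2\max(\rad(M,g),\rad(M,g'))$, then they are also equivalent to
\begin{itemize}
\item[(c)] there is a diffeomorphism $\Phi:\bar M\to\bar M$ such that $\Phi|_{\p M}=Id$ and $g=\Phi^*g'$,
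\end{itemize}
and they imply that the scattering relations of $g$ and $g'$ are the same.
\end{theorem}

Trapped geodesics, conjugate points and non-convex boundaries are all allowed. The time bound is optimal by Remark \ref{rem:time}.

Recall that $(\bar M,g)$ is simple if it is connected and non-trapping, has no conjugate points, and has strictly convex boundary. Equivalent definitions are given in \cite[Sect.\ 3.8]{PSU}. All geodesics of a simple manifold are minimizing, so $2\rad(M,g)\le\diam(M,g)$. Thus for simple metrics Theorem \ref{main} needs no more time than \cite{HLO}. For these metrics we can also use the source of \cite{HLO} itself.

\begin{theorem}\label{simple}
For $\lambda>1$ let $h_\lambda=\sum_{j=1}^\infty a_j(\lambda)f_{x_j}$, where either $a_j(\lambda)=\lambda^{-\lambda^j}$ for all $j$, or $a_j(\lambda)=j^{-\lambda}$ for all $j$. Let $(\bar M,g)$ be simple and $T>\diam(M,g)$. Then there is a countable set $E\subset(1,\infty)$ with the following property. If $\lambda\notin E$, and $g'$ is any metric such that $g'=g$ in $\R^n\setminus M$ and
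\[
L_gh_\lambda=L_{g'}h_\lambda\quad\text{on }(T_0,T)\times\p M,
\]
then (c) holds.
\end{theorem}

The set $E$ may depend on $g$, but it does not depend on $g'$. In \cite[Cor.\ 1]{HLO} the conclusion (c) is obtained for pairs of simple metrics that are two-dimensional, close to the Euclidean metric, or conformally Euclidean, by means of \cite{PU,BI,MR}. Theorem \ref{simple} removes these restrictions for $\lambda\notin E$, without assuming Michel's boundary rigidity conjecture. Its proof uses the recent preprint of Paternain \cite{Pa} on the linearized conjecture. The proof of Theorem \ref{main} does not.

The idea behind Theorem \ref{main} is to separate the point sources in the Laplace variable. The transform $\sum_ms^m\mu_m$ of $h_0$ is an entire function of $s$, and we choose it to be a multiple of a single Dirac measure at each point $s_k=k\log(k+2)$. Since the sequence $(s_k)$ has density zero, this is compatible with $h_0$ being supported at $t=0$. The measurement then gives the Laplace transform of one response $L_gf_{x_j}$ at $s_k$, up to an error of size roughly $e^{-Ts_k}$. Each $x_j$ is assigned a subsequence along which $\sum1/s_k=\infty$, and such samples determine the response up to time $T$. The last fact is a version of the bounded moments theorem of Mikusi\'nski and Ryll-Nardzewski \cite{MRN}. We prove it with an explicit inversion formula. The boundary control method then yields the metric.

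Let us compare with other work. The scattering relation is known to determine the metric under a convex foliation condition when $n\ge3$ \cite{SUV}, and on non-trapping surfaces with strictly convex boundary \cite{St}. A simple manifold need not have a convex foliation \cite{Am}. A realization of white noise determines the scattering relation \cite{HLO2} or the metric \cite{HLOS} in non-trapping geometries, but these results use an infinite observation time. Feizmohammadi and Kian \cite{FK} recover a time-dependent potential in Euclidean space from one $L^2$ source in finite time. The Bukhgeim--Klibanov method \cite{BuK} also uses one measurement, but it requires non-zero initial data in the unknown region. For diffusion equations, infinitely many experiments have been encoded in one input in \cite{CY,KLLY}. Those arguments rest on analyticity in time, which waves do not have.

Two limitations should be stated. We claim no stability. Also, $h_0$ is not a distribution, and we do not decide whether a single distribution can determine all metrics in finite time. Lemma \ref{lem:obstruction} shows that our separation argument cannot work with a source of finite order, and that the growth of $h_0$ is essentially the least for which it does work.

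\section{A source of infinite order}

For $k=1,2,\dots$ let
\[
s_k=k\log(k+2),\qquad
P_k(s)=\prod_{l\ne k}\Big(1-\frac{s^2}{s_l^2}\Big)=\sum_{m=0}^\infty p_{k,m}s^m .
\]
Each $k$ has a unique representation $k=2^{j-1}(2i-1)$ with $i,j\ge1$, and we put $j(k)=j$.

\begin{definition}\label{def:source}
We define
\[
\mu_m=\sum_{k=1}^\infty k^{-2}p_{k,m}\,\delta_{x_{j(k)}},\qquad
h_0=\sum_{m=0}^\infty\delta^{(m)}(t)\,\mu_m(x).
\]
\end{definition}

In other words, $h_0=\sum_ja_j(\p_t)f_{x_j}$ with $a_j=\sum_{j(k)=j}k^{-2}P_k$. Below, $\|\cdot\|$ is the total variation norm.

\begin{lemma}\label{lem:source}
The measures $\mu_m$ are finite, and there is $C>0$ such that
\begin{equation}\label{growth}
\|\mu_m\|\le\Big(\frac{C}{m\log m}\Big)^m,\qquad m\ge3.
\end{equation}
Moreover, the numbers $b_k=k^{-2}P_k(s_k)$ satisfy
\begin{equation}\label{interp}
\sum_{m=0}^\infty s_k^m\mu_m=b_k\,\delta_{x_{j(k)}},\qquad |b_k|\ge\frac1{2k^2}.
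\end{equation}
\end{lemma}

\begin{proof}
Let $r\ge3$. We have $s_l>1$ for all $l$, and $s_l\ge\frac12l\log r$ for $l>\sqrt r$. Also $\prod_l(1+a^2/l^2)=\sinh(\pi a)/(\pi a)\le e^{\pi a}$ for $a>0$. Therefore
\[
\sum_m|p_{k,m}|r^m\le\prod_l\Big(1+\frac{r^2}{s_l^2}\Big)
\le(1+r^2)^{\sqrt r}e^{2\pi r/\log r}\le e^{Cr/\log r},
\]
uniformly in $k$. So every $\mu_m$ is finite, and the choice $r=m\log m$ gives (\ref{growth}). The same bound allows us to interchange the sums over $k$ and $m$. The identity in (\ref{interp}) follows because $P_l(s_k)=0$ for $l\ne k$.

As $s_l/l$ is increasing, $|1-s_k^2/s_l^2|\ge|1-k^2/l^2|$ for all $l$. The product formula for the sine gives
\begin{equation}\label{sine}
\prod_{l\ne k}\Big|1-\frac{k^2}{l^2}\Big|
=\lim_{z\to k}\Big|\frac{\sin\pi z}{\pi z(1-z^2/k^2)}\Big|=\frac12 .
\end{equation}
Hence $|P_k(s_k)|\ge1/2$.
\end{proof}

\section{Measurement map}\label{sec:map}

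We first describe $L_gf_y$ by duality. Let $dV$ and $dS$ be the Riemannian measures on $\R^n$ and $\p M$. For $\varphi\in C_c^\infty(\R\times\p M)$, let $u^\varphi=u_g^\varphi\in C^\infty(\R;H^1(\R^n))$ be the solution of
\begin{equation}\label{layer}
\int_{\R^n}\big(\p_t^2u\,w+(\nabla u,\nabla w)_g\big)dV=\int_{\p M}\varphi\,w\,dS,
\qquad w\in H^1(\R^n),
\end{equation}
that vanishes for large negative $t$. We write the source in (\ref{layer}) as $\varphi\delta_{\p M}$. It belongs to $C_c^\infty(\R;W^{-1,q})$ for every $1<q<\infty$, and
\[
-\Delta_g\p_t^ku^\varphi=(\p_t^k\varphi)\delta_{\p M}-\p_t^{k+2}u^\varphi,\qquad k\ge0.
\]
Finitely many applications of interior elliptic estimates and the Sobolev embedding give $u^\varphi\in C^\infty(\R;W^{1,q}_{loc})$ for every finite $q$. Thus $u^\varphi$ is a continuous function, and it depends continuously on $\varphi$ in the locally uniform topology.

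For smooth $f$, Green's identity shows that $\int (L_gf)(t')\,\varphi(t-t')\,dt'dS$ equals $\int f(t')\,u^\varphi(t-t')\,dt'dV$. Passing to the limit $f\to f_y$, we obtain
\begin{equation}\label{recip}
\big(L_gf_y,\varphi(t-\cdot,\cdot)\big)=|g(y)|^{1/2}u_g^\varphi(t,y),\qquad y\in\p M,
\end{equation}
where $|g|=\det(g_{jk})$. This defines $L_gf_y$ as a distribution on $\R\times\p M$, in agreement with \cite[Lemma 1]{HLO}. It vanishes for $t<0$ and depends continuously on $y$. By (\ref{recip}), condition (b) of Theorem \ref{main} is equivalent to
\begin{equation}\label{bprime}
u_g^\varphi=u_{g'}^\varphi\ \text{ on }[0,T]\times\p M\quad\text{for all }\varphi\in C_c^\infty((0,\infty)\times\p M).
\end{equation}

Next we recall the definition of hyperfunctions \cite[Sects.\ 9.1--9.2]{Ho}. For compact $K\subset\R$, the space $A'(K)$ consists of the linear forms $U$ on entire functions such that, for every $\e>0$,
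\begin{equation}\label{carrier}
|U(\phi)|\le C_\e\sup\{|\phi(z)|;\ z\in\C,\ \dist(z,K)<\e\}.
\end{equation}
There is a smallest such $K$, called the support of $U$. A hyperfunction on a bounded open interval $I$ is an equivalence class of such forms, two forms being equivalent if the support of their difference does not meet $I$. Distributions are embedded injectively in hyperfunctions.

\begin{lemma}\label{lem:conv}
Let $(v_y)_{y\in\p M}$ be a bounded family in $\E'(\R)$ with supports in a compact set $K$. Then
\begin{equation}\label{U}
U(\phi)=\sum_{m=0}^\infty(-1)^m\int_{\p M}(v_y,\phi^{(m)})\,d\mu_m(y)
\end{equation}
converges absolutely and defines an element of $A'(K)$.
\end{lemma}

\begin{proof}
The family has a finite order $r$. For $0<\e<1$, Cauchy's estimates give
\[
|(v_y,\phi^{(m)})|\le C_\e\,(m+r)!\,\e^{-m}\sup_{\dist(z,K)<2\e}|\phi(z)|,
\]
and $\sum_m(m+r)!\,\e^{-m}\|\mu_m\|<\infty$ by (\ref{growth}).
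\end{proof}

The same estimate shows that $h_0$ is a hyperfunction supported on $\{0\}\times\p M$. Equation (\ref{wave}) is linear and commutes with $\p_t$. Thus the wave generated by $h_0$ is $\sum_m\p_t^mu_m$, where $u_m$ is the wave generated by $\delta(t)\mu_m(x)$. Its boundary value is defined term by term as follows.

\begin{definition}\label{def:meas}
For $\psi\in C^\infty(\p M)$ define $\ell_y\in\D'(\R)$ by
\[
(\ell_y,\phi)=(L_gf_y,\phi\otimes\psi).
\]
Let $\chi\in C_c^\infty(\R)$ equal one near $[0,T]$, and let $U_{g,\psi}$ be the form (\ref{U}) with $v_y=\chi\ell_y$. The measurement $L_gh_0$ on $(T_0,T)\times\p M$ is the map that takes $\psi$ to the hyperfunction on $(T_0,T)$ defined by $U_{g,\psi}$.
\end{definition}

The form $U_{g,\psi}$ is supported in $[0,\infty)$. Hence condition (a) of Theorem \ref{main} says that $U_{g,\psi}-U_{g',\psi}$ is supported in $[T,\infty)$ for every $\psi$. By Lemma \ref{lem:conv}, applied to differences, the measurement does not depend on $\chi$, and
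\begin{equation}\label{causal}
\text{(b) implies (a).}
\end{equation}
In particular, the measurement contains no information on the responses after time $T$.

\section{Separation of the point sources}

For $v\in\E'(\R)$ or $v\in A'(K)$, let $\widehat v(s)$ be the value of $v$ on the function $t\mapsto e^{-st}$. The next lemma is a constructive version of the bounded moments theorem \cite{MRN}. The kernels $p_N$ in its proof are classical P\'olya frequency functions; see \cite{HW}.

\begin{lemma}\label{lem:inv}
Let $\sigma_i>0$, $i=1,2,\dots$, be such that $\sigma_i/i$ increases to infinity and $\sum_i1/\sigma_i=\infty$. Put
\begin{equation}\label{alpha}
\alpha_{N,i}=\frac{\sigma_i}{e}\prod_{l\ge N,\ l\ne i}\frac{e^{-\sigma_i/\sigma_l}}{1-\sigma_i/\sigma_l},\qquad i\ge N\ge1 .
\end{equation}
Let $v\in\E'(\R)$, and suppose that $c_i=\widehat v(\sigma_i)+O(e^{-(T-\e)\sigma_i})$ for every $\e>0$. Then the series below converge locally uniformly for $t<T$, and
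\[
v(t)=\lim_{N\to\infty}\sum_{i\ge N}\alpha_{N,i}\,c_i\,e^{\sigma_it}\quad\text{in }\D'(-\infty,T).
\]
\end{lemma}

\begin{proof}
The product (\ref{alpha}) converges because $\sum_l\sigma_l^{-2}<\infty$. By the monotonicity of $\sigma_l/l$ and by (\ref{sine}),
\[
\prod_{l\ge N,\ l\ne i}\Big|1-\frac{\sigma_i^2}{\sigma_l^2}\Big|
\ge\frac12\prod_{l<N}\Big(\frac{i^2}{l^2}-1\Big)^{-1}
\ge\frac12\Big(\frac{(N-1)!}{i^{N-1}}\Big)^2\ge\frac12e^{-2i}.
\]
Writing $1/(1-x)=(1+x)/(1-x^2)$, we get
\begin{equation}\label{alphabound}
|\alpha_{N,i}|\le\sigma_ie^{2i}\prod_{l\ge N,\ l\ne i}\Big(1+\frac{\sigma_i}{\sigma_l}\Big)e^{-\sigma_i/\sigma_l}\le\sigma_ie^{2i},
\end{equation}
since every factor is at most one. Keeping only the factors with $l\le J$, and using $i=o(\sigma_i)$, we find that
\[
\limsup_{i\to\infty}\sigma_i^{-1}\log|\alpha_{N,i}|\le-\sum_{l=N}^J\sigma_l^{-1}
\]
for every $J\ge N$. So the left side is $-\infty$, and
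\[
p_N(z)=\sum_{i\ge N}\alpha_{N,i}e^{-\sigma_iz}
\]
converges absolutely and locally uniformly in $\C$.

We claim that $(p_N)$ is an approximate identity on $\R$. Let $X_l$ be independent exponential random variables with mean one. The variable $\sum_{l=N}^J(X_l-1)/\sigma_l$ has mean zero and variance at most $\rho_N=\sum_{l\ge N}\sigma_l^{-2}$. Expanding $\prod_{l=N}^J\sigma_l/(\sigma_l+s)$ in partial fractions, we see that its density is
\[
p_N^J(t)=\sum_{i=N}^J\alpha_{N,i}^Je^{-\sigma_it}\quad\text{for }t>-\sum_{l=N}^J\sigma_l^{-1},
\]
where $\alpha^J_{N,i}$ is given by (\ref{alpha}) with the product restricted to $l\le J$. The omitted factors are at least one, so $|\alpha_{N,i}^J|\le|\alpha_{N,i}|$. By dominated convergence, $p_N^J\to p_N$ locally uniformly on $\R$ as $J\to\infty$. The variance bound prevents any loss of mass, and therefore
\[
p_N\ge0,\qquad\int_\R p_N\,dt=1,\qquad\int_\R t^2p_N\,dt\le\rho_N.
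\]
As $\rho_N\to0$, the claim follows.

Consequently
\[
\sum_{i\ge N}\alpha_{N,i}\widehat v(\sigma_i)e^{\sigma_it}=(v,p_N(\cdot-t))\longrightarrow v(t)\quad\text{in }\D'(\R).
\]
By (\ref{alphabound}), replacing $\widehat v(\sigma_i)$ by $c_i$ changes the sum, for $t\le T-2\e$, by at most $C_\e\sum_{i\ge N}\sigma_ie^{2i-\e\sigma_i}$. This is the tail of a convergent series.
\end{proof}

\begin{theorem}\label{thm:sep}
Let $\psi\in C^\infty(\p M)$, and let $V$ be any form supported in $[0,\infty)$ that defines the same hyperfunction on $(T_0,T)$ as $U_{g,\psi}$. Fix $j\ge1$, put $k_i=2^{j-1}(2i-1)$ and $\sigma_i=s_{k_i}$, and define $\alpha_{N,i}$ by (\ref{alpha}). Then
\begin{equation}\label{formula}
\ell_{x_j}(t)=\lim_{N\to\infty}\sum_{i\ge N}\frac{\alpha_{N,i}}{b_{k_i}}\,\widehat V(\sigma_i)\,e^{\sigma_it}
\quad\text{in }\D'(-\infty,T).
\end{equation}
\end{theorem}

\begin{proof}
Take $\phi(t)=e^{-\sigma_it}$ in (\ref{U}) and use (\ref{interp}). This gives
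\[
\widehat U_{g,\psi}(\sigma_i)=b_{k_i}\,\widehat{\chi\ell_{x_j}}(\sigma_i).
\]
The form $V-U_{g,\psi}$ is supported in $[T,\infty)$. By (\ref{carrier}), its value on $\phi$ is $O(e^{-(T-\e)\sigma_i})$ for every $\e>0$. Since $|b_{k_i}|^{-1}\le2\sigma_i^2$, it follows that
\[
\widehat V(\sigma_i)/b_{k_i}=\widehat{\chi\ell_{x_j}}(\sigma_i)+O(e^{-(T-\e)\sigma_i})\quad\text{for every }\e>0 .
\]
Moreover, $\sigma_i/i=2^{j-1}(2-1/i)\log(k_i+2)$ increases to infinity, and $\sum_i1/\sigma_i=\infty$. Apply Lemma \ref{lem:inv} to $v=\chi\ell_{x_j}$, which equals $\ell_{x_j}$ for $t<T$.
\end{proof}

Formula (\ref{formula}) recovers every bounded family $(\ell_{x_j})$ that vanishes for $t<0$, whether or not it comes from a metric. No source can do this if the logarithm in (\ref{growth}) is raised to a power greater than one. In particular, a finite sum $\sum_m\delta^{(m)}\nu_m$ cannot. Indeed, the next lemma produces a smooth perturbation $\ell_y+K(\cdot,y)$ of the family that leaves the measurement unchanged.

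\begin{lemma}\label{lem:obstruction}
Let $\kappa>0$, and let $\nu_m$ be finite measures on $\p M$ such that $\|\nu_m\|\le(C/(m\log^{1+\kappa}m))^m$ for $m\ge3$. Then there is a non-zero $K\in C_c^\infty((0,T)\times\p M)$ such that
\[
\sum_{m=0}^\infty\int_{\p M}\p_t^mK(t,y)\,d\nu_m(y)=0,\qquad t\in\R .
\]
\end{lemma}

\begin{proof}
Let $B_m=((m+2)\log^{1+\kappa/2}(m+2))^m$. Then $B_{m+l}\le C^{m+l}B_mB_l$. By \cite[Thm.\ 1.3.5]{Ho} there is a non-zero $w\in C_c^\infty(0,T)$ with $|w^{(m)}|\le C^{m+1}B_m$. Choose linearly independent $\psi_1,\psi_2\in C^\infty(\p M)$ and put $Q_i=\sum_m(\int\psi_i\,d\nu_m)\p_t^m$. The series for $Q_iw$ and the double series for $Q_1Q_2w$ converge absolutely and uniformly, together with all derivatives. Hence $Q_1Q_2w=Q_2Q_1w$. If $Q_1w=0$, take $K=w\otimes\psi_1$. Otherwise take $K=Q_2w\otimes\psi_1-Q_1w\otimes\psi_2$.
\end{proof}

\section{Determination of the metric}

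For $F\in C_c^\infty((0,T)\times\p M)$, let $v$ solve $(\p_t^2-\Delta_g)v=0$ in $\R\times M$, with boundary value $F$ and with $v=0$ for $t<0$. The Dirichlet-to-Neumann map is
\[
\Lambda_g^TF=\p_\nu v|_{(0,T)\times\p M},
\]
where $\nu$ is the unit normal pointing out of $M$. We use the following result of the boundary control method of Belishev and Kurylev \cite{BK}, which relies on Tataru's unique continuation theorem \cite{Ta}. For this finite time form see \cite{Be} and \cite[Ch.\ 4]{KKL}.

\medskip
{\it Let two compact connected smooth Riemannian manifolds have a common boundary, and suppose that every point of either manifold is at distance less than $T/2$ from the boundary. If their maps $\Lambda^T$ coincide, then there is an isometry between them that is the identity on the boundary.}
\medskip

\begin{lemma}\label{lem:DN}
If $g=g'$ in $\R^n\setminus M$ and (b) holds, then $\Lambda_g^T=\Lambda_{g'}^T$.
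\end{lemma}

\begin{proof}
Let $v$ and $v'$ be the solutions in $M$ with boundary value $F$ for the metrics $g$ and $g'$. Let $v_e$ be the corresponding solution in $\R^n\setminus\bar M$, which is common to both metrics. Choose $\varphi\in C_c^\infty((0,\infty)\times\p M)$ equal to $\p_\nu v-\p_\nu v_e$ for $t\le T$.

The function equal to $v$ in $M$ and to $v_e$ outside $M$ solves (\ref{layer}) for $t\le T$. So it is $u_g^\varphi$ for these times. By (\ref{bprime}), $u_{g'}^\varphi=F$ on $[0,T]\times\p M$. Uniqueness for the two Dirichlet problems shows that, for $t\le T$, the function $u_{g'}^\varphi$ equals $v'$ in $M$ and $v_e$ outside $M$. Now (\ref{layer}) for $g'$ gives $\varphi=\p_\nu v'-\p_\nu v_e$. Hence $\p_\nu v=\p_\nu v'$ for $t\le T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (a). For each $\psi$ we may use the same $V$ in Theorem \ref{thm:sep} for both metrics. Thus $L_gf_{x_j}=L_{g'}f_{x_j}$ for $t<T$ and all $j$, and (b) follows by continuity in $y$. The converse is (\ref{causal}).

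Assume (b) and the bound on $T$. Lemma \ref{lem:DN} and the result quoted above, applied to each component of $\bar M$, give (c). At a boundary point, $d\Phi$ fixes the tangent vectors of $\p M$ and the common unit normal. So $d\Phi=Id$ there, and the scattering relations coincide.

Finally assume (c), and extend $\Phi$ by the identity outside $M$. The extension is bi-Lipschitz and preserves the integrals in (\ref{layer}). Hence $u_g^\varphi=u_{g'}^\varphi\circ\Phi$, which gives (\ref{bprime}).
\end{proof}

\begin{remark}\label{rem:time}
Suppose that $T<2\rad(M,g)$. Choose a closed ball $B\subset M$ with $d_g(B,\p M)>T/2$, and let $g'=(1+\rho)g$, where $\rho\ge0$ is smooth, non-zero and supported in $B$. For $\varphi$ supported in $t>0$, the difference $u_g^\varphi-u_{g'}^\varphi$ solves the wave equation of $g'$ with a source supported in $(T/2,\infty)\times B$. Finite speed of propagation gives (\ref{bprime}), and so (a) and (b) hold. The volumes differ, so (c) fails. Thus the time bound in Theorem \ref{main} cannot be lowered.

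For general metrics, the condition $T>\diam(M,g)$ is not sufficient even for the full scattering relation. Let $M$ be a ball with the metric $dr^2+a(r)^2d\theta^2$, $0\le r\le R$, where $a\le1$ and $R>\pi+2$. Its diameter is at most $R+\pi$. Take $R+\pi<T<2R-2$ and a small radial $\rho$ supported in $r\le1$. Then (b) holds, but the geodesics through the centre become longer. This is why we quoted \cite[Thm.\ 1]{HLO} only for geodesics of length less than $T$.
\end{remark}

\begin{remark}
The proof of Theorem \ref{main} applies unchanged to complete manifolds $N\supset M$ and $N'\supset M'$, where $M$ and $M'$ are relatively compact with smooth boundary and $N\setminus M=N'\setminus M'$ as Riemannian manifolds. The Dirac measures are then normalized by $dV$. For example, $M$ may be the complement of an arbitrarily small known ball in a closed connected manifold. One measurement on the boundary of that ball then determines both the topology and the metric.
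\end{remark}

\section{Pseudorandom noise and simple metrics}

In this section we prove Theorem \ref{simple}. Let $X=\{x_j;\ j\ge1\}$, and let $\p_-SM$ be the set of unit vectors at $\p M$ that point strictly into $M$. This set is the same for all metrics that agree with $g$ outside $M$.

We need one fact from \cite{HLO}, which is proved there with Gaussian beams. Let $h=\sum_ja_jf_{x_j}$, where the $a_j$ are non-zero, distinct and absolutely summable. By \cite[Lemmas 5 and 6]{HLO}, the measurement $L_gh$ and the exterior metric determine whether a unit speed geodesic, starting with given initial data outside $\bar M$, lies in $X$ at a given time $t\in(0,T)$. Suppose that $g=g'$ outside $M$ and that $L_gh=L_{g'}h$ on $(T_0,T)\times\p M$. Extending the geodesics slightly backwards, we obtain
\begin{equation}\label{hits}
\gamma_v(t)\in X\iff\gamma'_v(t)\in X,\qquad v\in\p_-SM,\ 0<t<T.
\end{equation}
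Here $\gamma_v$ and $\gamma_v'$ are the geodesics of $g$ and $g'$ with initial vector $v$. The next lemma identifies the source points by a connectedness argument, so no rapid decay of the weights is needed.

\begin{lemma}\label{lem:lens}
Let $(\bar M,g)$ be simple and $T>\diam(M,g)$. Suppose that $g'=g$ outside $M$ and that (\ref{hits}) holds. Then $(\bar M,g')$ is simple, it has the same boundary distance function as $(\bar M,g)$, and $2\rad(M,g')<T$.
\end{lemma}

\begin{proof}
The metrics agree to infinite order on $\p M$, so $\p M$ is strictly convex for both. For $v\in\p_-SM$ let $\tau(v)$ be the first positive time at which $\gamma_v$ meets $\p M$. Put $z(v)=\gamma_v(\tau(v))$ and $\beta(v)=-\dot\gamma_v(\tau(v))$. Then $\tau<T$, and $\beta$ is a smooth involution of $\p_-SM$. Define $\tau'$, $z'$ and $\beta'$ in the same way for $g'$, allowing $\tau'=\infty$.

The set $z^{-1}(X)$ is dense, and on this set $\tau'\le\tau$ by (\ref{hits}). As $\tau'$ is lower semicontinuous \cite[Lemma 7]{HLO}, we have $\tau'\le\tau<T$ everywhere. By strict convexity all exits are transversal. So $\tau'$ is smooth and $\beta'$ is a smooth involution. We may now exchange the roles of the metrics, and conclude that $\tau=\tau'$.

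The fibre $z^{-1}(x_j)$ is the image under $\beta$ of the open inward hemisphere at $x_j$, and so it is connected. By (\ref{hits}), $z'$ maps it into the countable set $X$. Hence $z'$ is constant on it. When $w$ tends to a tangential direction at $x_j$, we have $\tau'(\beta(w))=\tau(w)\to0$, and so $z'(\beta(w))\to x_j$. The constant is therefore $x_j$. By density, $z=z'$.

Extend $\tau$ continuously by zero to the tangential vectors, and consider
\[
\{\dot\gamma_v'(t);\ v\in\bar{\p_-SM},\ 0\le t\le\tau(v)\}.
\]
This set is compact. It consists of the $g'$-unit vectors over $\bar M$ whose geodesic leaves $\bar M$ in negative time, so it is also open in the unit sphere bundle. That bundle is connected, and hence $g'$ is non-trapping.

On the inward hemisphere at any boundary point, $z'=z$ is a local diffeomorphism into $\p M$. As the exits are transversal, the end points of $\gamma'_v|_{[0,\tau(v)]}$ are never conjugate. The Morse index of this segment is therefore locally constant on the connected set $\p_-SM$. It is zero for short segments, and so it is always zero. Thus $g'$ has no conjugate points and is simple.

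For both metrics, the distance from the base point of $v$ to $z(v)$ is $\tau(v)$. So the boundary distance functions agree. Finally, every point of $M$ lies on a $g'$-geodesic of length less than $T$ with both ends on $\p M$, which gives $2\rad(M,g')<T$.
\end{proof}

\begin{lemma}\label{lem:zeros}
Let $(c_j)$ be a bounded non-zero real sequence, and let $a_j(\lambda)$ be as in Theorem \ref{simple}. Then $G(\lambda)=\sum_jc_ja_j(\lambda)$ has at most countably many zeros in $(1,\infty)$.
\end{lemma}

\begin{proof}
The first non-zero term dominates as $\lambda\to\infty$, so $G(\lambda)\ne0$ for large $\lambda$. If $a_j=j^{-\lambda}$, then $G$ is real-analytic and the claim follows.

In the other case put $\lambda=e^\theta$, so that $a_j=\exp(-\theta e^{j\theta})$. Let $\theta\ge\theta_0>0$ and $c=\min(\theta_0,1)/4$. If $\zeta\in\C$ and $|\zeta-\theta|\le c/j$, then $|\arg(\zeta e^{j\zeta})|\le1$. It follows that ${\rm Re}\,(\zeta e^{j\zeta})\ge2be^{j\theta_0}$, where $b>0$ depends only on $\theta_0$. By Cauchy's estimates,
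\[
|\p_\theta^ma_j|\le m!\,(j/c)^m\exp(-2be^{j\theta_0}).
\]
For $x\ge1$ and $m\ge2$ we have $\log x\le\log m+\log(1+x/m)\le C(\log m)e^{bx/m}$. With $x=e^{j\theta_0}$ this gives $j^m\le(C\log m)^m\exp(be^{j\theta_0})$. Summing over $j$, we get
\[
|\p_\theta^mG(e^\theta)|\le(Cm\log m)^m,\qquad m\ge2,\ \theta\ge\theta_0 .
\]
Since $\sum_m1/(m\log m)=\infty$, the Denjoy--Carleman theorem \cite[Thm.\ 1.3.8]{Ho} shows that $G$ has no zero of infinite order. Hence its zeros are isolated.
\end{proof}

We use two results on simple manifolds. A metric is called s-injective if every symmetric $2$-tensor field whose integrals over all maximal geodesics vanish is the symmetrized covariant derivative of a $1$-form vanishing on the boundary. For smooth simple metrics it is enough to check this on smooth tensor fields \cite{SU1}.
\begin{itemize}
\item[(R1)] Every s-injective simple metric has a $C^k$ neighborhood, for some $k$, in which any two metrics with the same boundary distance function are related by a diffeomorphism that fixes the boundary (Stefanov and Uhlmann \cite{SU2}).
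\item[(R2)] Every smooth simple metric is s-injective (Paternain \cite[Thm.\ 1.1]{Pa}).
\end{itemize}

\begin{proof}[Proof of Theorem \ref{simple}]
Let $\mathcal F$ be the set of metrics that agree with $g$ outside $M$, are simple on $\bar M$, and have the same boundary distance function as $g$. Call two metrics equivalent if they satisfy (c). An isometry between smooth metrics is smooth. So by (R1) and (R2), each equivalence class is open in $\mathcal F$ for the $C^\infty(\bar M)$ topology. This topology is second countable, and hence there are at most countably many classes. Choose representatives $g_i$ of the classes, if there are any, that do not contain $g$.

For each metric in $\mathcal F$, twice the radius is at most the largest boundary distance, which is less than $T$. By the implication from (b) to (c) and by continuity in $y$, for each $i$ there is a real $\varphi_i\in C_c^\infty((T_0,T)\times\p M)$ such that the bounded sequence
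\[
c_{i,j}=(L_gf_{x_j}-L_{g_i}f_{x_j},\varphi_i),\qquad j=1,2,\dots,
\]
is non-zero. Let $E$ be the union over $i$ of the zero sets of the functions $\sum_jc_{i,j}a_j(\lambda)$. By Lemma \ref{lem:zeros}, $E$ is countable. For $\lambda\notin E$ we have $L_gh_\lambda\ne L_{g_i}h_\lambda$ for all $i$.

Now let $\lambda\notin E$ and $L_gh_\lambda=L_{g'}h_\lambda$. Then (\ref{hits}) holds, and $g'\in\mathcal F$ by Lemma \ref{lem:lens}. Equivalent metrics give the same measurement, since (c) implies (b). So $g'$ is not equivalent to any $g_i$, and it is therefore equivalent to $g$.
\end{proof}

Without (R2), the same proof gives the conclusion of Theorem \ref{simple} for all s-injective $g'$.

\end{document}
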